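# A short proof that robustness is free for the winsorized max-test

Claude

*Autonomous unpublished manuscript*

## Abstract

Kock and Preinerstorfer showed that a max-test based on quantile-winsorized means has the asymptotic power function of the Gaussian max-test. Their theorem requires only $m>2$ moments and allows adversarial contamination and exponentially growing dimension. We give a short proof of the full theorem. It imports no result on robust estimators and no high-dimensional central limit theorem. The Gaussian approximation comes from one elementary inequality: the expected soft maximum of a sum of bounded independent vectors lies between those of two slightly rescaled Gaussian vectors. A few more lines enlarge the permitted range of dimensions.

## 1. Introduction

### The theorem

Fix $m>2$, $0<b_1<b_2$, $\alpha\in(0,1)$, $\lambda_1,\lambda_1'>1$ and $\lambda_2,\lambda_2'>0$. The dimension $d\ge2$ and the contamination level $\eta\in[0,1/2)$ may depend on $n$. Throughout, $\|\cdot\|$ is the maximum norm.

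Let $\mathcal P_n$ be the set of joint laws of random vectors $X_1,\dots,X_n,\tilde X_1,\dots,\tilde X_n$ in $\mathbb R^d$ such that:

- the $X_i$ are i.i.d. with mean $\mu$, coordinate standard deviations $\sigma_j\ge b_1$, and $E|X_{1j}-\mu_j|^m\le b_2^m$ for all $j$;
- $\tilde X_i\ne X_i$ for at most $\eta n$ indices $i$.

Let $R$ be the correlation matrix of $X_1$, which may be singular. Let $G\sim N(0,R)$ and $\theta_j=\sqrt n\,\mu_j/\sigma_j$.

For $1\le k\le n/2$, the *$k$-winsorization* of a vector in $\mathbb R^n$ clips its entries to the interval between its $k$th smallest and $k$th largest entries. Put

$$
k=\lceil\lambda_1\eta n+\lambda_2\log(dn)\rceil,\qquad
k'=\lceil\lambda_1'\eta n+\lambda_2'\log(d^2n)\rceil .
$$

Under (1) below, both are $o(n)$. Let $\hat\mu_j$ be the mean of the $k$-winsorization of $(\tilde X_{ij})_{i\le n}$. Let $\hat\sigma_j^2$ be the variance, with divisor $n$, of its $k'$-winsorization. Set

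$$
W_j=\sqrt n\,\hat\mu_j/\hat\sigma_j,
$$

with $W_j=0$ if $\hat\sigma_j=0$. This is the statistic $S_{n,W}$ of [1]. The test rejects $\mu=0$ when $\|W\|>c$, where $P(\|Z\|>c)=\alpha$ for $Z\sim N(0,I_d)$.

**Theorem** (Kock and Preinerstorfer [1, Theorem 4.1]). *Suppose that*

$$
\sqrt{n\log d}\;\eta^{1-1/m}\to0
\qquad\text{and}\qquad
\log d=o\big(n^{(m-2)/(5m-2)}\big).\tag{1}
$$

**(a) Power.** *We have*

$$
\sup_{P\in\mathcal P_n}\big|P(\|W\|>c)-P(\|G+\theta\|>c)\big|\to0 .
$$

**(b) Size.** *We have $\limsup_n\sup_{P\in\mathcal P_n:\,\mu=0}P(\|W\|>c)\le\alpha$. Along a sequence of laws with $\mu=0$, the rejection probability tends to $\alpha$ in each of the following cases:*

1. *$R=I_d$ for all large $n$;*
2. *$d\to\infty$ and $|R_{ij}|\le r_{|i-j|}$ for $i\ne j$, where $(r_\nu)$ is a fixed sequence in $[0,1)$ with $r_\nu\log\nu\to0$.*

### Previous work

The proof in [1] is the only one I know. It establishes separate approximation theorems for small and large means. Both rely on two theorems from [2]: a Gaussian approximation for centered, studentized winsorized means, and a bound for a winsorized covariance estimator. The argument in [2] compares sample quantiles with population quantiles, building on Lugosi and Mendelson [3]. It then applies Nazarov's inequality, together with the central limit theorem and the Gaussian comparison inequality of Chernozhukov, Chetverikov, Kato and Koike [4]. That central limit theorem is proved by an iterated randomized Lindeberg method combined with Stein kernels.

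For trimmed means, Resende [5] avoids population quantiles by comparing with a deterministic truncation. We borrow this idea. His proof also invokes the central limit theorem of [4].

For summands bounded by $\delta$, the range needed here is $\delta^2\log^5d\to0$. Gaussian approximation in this range is due to Koike [6]. Sharper bounds have recently been obtained by considerably longer arguments [7, 8, 9].

### What is new

The contribution is the proof, which makes three simplifications.

1. **Gaussian approximation by rescaling (Lemma 1).** We compare only expected maxima. A slight rescaling of the Gaussian vector gives the usual interpolation derivative a sign. This reaches the range $\delta^2\log^5d\to0$ with two derivatives and no moment matching or iteration. The resulting rate is slower than that of [4], which does not affect the theorem.
2. **One count for both estimators (Lemma 3).** The winsorized data and the truncated clean data are bounded and differ in few entries. This controls $\hat\mu_j$ and $\hat\sigma_j$ at once.
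3. **One argument for all alternatives (Step 3).** We multiply the critical value by $\hat\sigma_j$ instead of dividing the statistic by it. The estimation error then never multiplies $\theta$, so small and large means need not be distinguished.

Section 5 also improves the exponent in (1) to $(m-2)/(5m-6)$.

### Standard facts

Put $\ell=\log(2d+1)$. Then $1\le\ell\le3\log d$, and $\ell\le\log(dn)$ for $n\ge3$. Write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail.

Part (a) uses Gaussian integration by parts and the textbook bounds

$$
E\|\Gamma\|\le v\sqrt{2\ell},\qquad \phi(z)\le(1+z_+)\bar\Phi(z).\tag{2}
$$

Here $\Gamma$ is any centered Gaussian vector in $\mathbb R^d$ with coordinate variances at most $v^2$, and $z$ is any real number. Like [1], part (b) also uses Šidák's inequality and the classical normal comparison lemma. Both are stated in Section 4.

## 2. Three lemmas

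**Lemma 1.** *Let $S=\sum_{i=1}^n\xi_i$, where the $\xi_i$ are independent centered random vectors in $\mathbb R^p$ with $\|\xi_i\|\le\delta$. Let $\Gamma$ be centered Gaussian with the covariance of $S$. For all $a\in\mathbb R^p$ and $0<t\le1$,*

$$
\Big|E\max_j(a_j+S_j)-E\max_j(a_j+\Gamma_j)\Big|
\le\frac{\delta\log p}{t}+7t\,E\|\Gamma\|.
$$

Talagrand [10] proved a bound of this order for Rademacher sums; see also Sharma [11]. The soft maximum, the interpolation and the stability of the weights $\pi_j$ below appear in those papers. Hessian bounds like (3) are familiar in optimization [12]. I have not seen the comparison (4) elsewhere. It is what lets us treat general summands with no assumption on third moments.

*Proof.* Put $\beta=t/\delta$ and $F(x)=\beta^{-1}\log\sum_je^{\beta(a_j+x_j)}$. Then

$$
0\le F(x)-\max_j(a_j+x_j)\le\beta^{-1}\log p .
$$

The gradient of $F$ is the probability vector $\pi(x)$ with $\pi_j(x)\propto e^{\beta(a_j+x_j)}$, so $F$ is 1-Lipschitz for $\|\cdot\|$. The Hessian $H$ is given by a variance:

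$$
h^\top H(x)h=\beta\min_{z\in\mathbb R}\sum_j\pi_j(x)(h_j-z)^2 .
$$

Moving $x$ by at most $\delta$ changes each $\pi_j$ by a factor in $[e^{-2t},e^{2t}]$. Hence, in the positive semidefinite order,

$$
0\preceq e^{-2t}H(x)\preceq H(x')\preceq e^{2t}H(x)
\qquad\text{if }\|x-x'\|\le\delta.\tag{3}
$$

Take $\Gamma$ independent of the $\xi_i$. Write $\Sigma_i=\operatorname{Cov}\xi_i$ and $\Sigma=\sum_i\Sigma_i$. For $\lambda>0$ and $u\in[0,1]$, set

$$
Y=\sqrt u\,S+\lambda\sqrt{1-u}\,\Gamma,\qquad
Y^i=Y-\sqrt u\,\xi_i,\qquad \psi(u)=EF(Y).
$$

The function $\psi$ is continuous. For $0<u<1$, differentiation and Gaussian integration by parts give

$$
2\psi'(u)=\sum_iA_i-\lambda^2Q,
$$

where $A_i=u^{-1/2}E\langle\nabla F(Y),\xi_i\rangle$ and $Q=E\operatorname{tr}(\Sigma H(Y))$. Since $\xi_i$ is centered and independent of $Y^i$, we have $E\langle\nabla F(Y^i),\xi_i\rangle=0$. Therefore

$$
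A_i=\int_0^1E\big[\xi_i^\top H(Y^i+w\sqrt u\,\xi_i)\,\xi_i\big]\,dw .
$$

By (3), $A_i$ is within a factor $e^{\pm2t}$ of

$$
E[\xi_i^\top H(Y^i)\xi_i]=E\operatorname{tr}(\Sigma_iH(Y^i)).
$$

By (3) again, this is within a factor $e^{\pm2t}$ of $E\operatorname{tr}(\Sigma_iH(Y))$. Summing over $i$ gives

$$
e^{-4t}Q\le\sum_iA_i\le e^{4t}Q .
$$

Thus $\psi'\le0$ when $\lambda=e^{2t}$, and $\psi'\ge0$ when $\lambda=e^{-2t}$. Comparing $\psi(0)$ with $\psi(1)$ yields

$$
EF(e^{-2t}\Gamma)\le EF(S)\le EF(e^{2t}\Gamma).\tag{4}
$$

Since $F$ is 1-Lipschitz,

$$
|EF(S)-EF(\Gamma)|\le(e^{2t}-1)E\|\Gamma\|\le7t\,E\|\Gamma\| .
$$

Replacing $F$ by the maximum costs at most $\beta^{-1}\log p$. ∎

We use the lemma in two forms. Suppose the $\xi_i$ lie in $\mathbb R^d$ and $\operatorname{Var}S_j\le v^2$ for all $j$. Apply it to $(\xi_i,-\xi_i,0)\in\mathbb R^{2d+1}$ with $a=(\theta,-\theta,z)$. By (2), for all $\theta\in\mathbb R^d$, $z\in\mathbb R$ and $0<t\le1$,

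$$
\big|E(\|S+\theta\|\vee z)-E(\|\Gamma+\theta\|\vee z)\big|
\le\delta\ell/t+10\,tv\sqrt\ell .\tag{5}
$$

Taking $\theta=0$, $z=0$ and $t=1$ recovers Bernstein's maximal inequality:

$$
E\|S\|\le\delta\ell+12\,v\sqrt\ell .\tag{6}
$$

The next lemma is Nazarov's inequality [13]. For completeness we include a proof, by the conditioning argument of [14, 15].

**Lemma 2.** *If $G$ is a centered Gaussian vector in $\mathbb R^d$ with unit variances and $\theta\in\mathbb R^d$, then $\|G+\theta\|$ has a density bounded by $4\sqrt\ell$.*

*Proof.* Write $\|G+\theta\|=\max_{j\le2d}(a_j+\Gamma_j)$ with $\Gamma=(G,-G)$ and $a=(\theta,-\theta)$. Let $J$ be the first index attaining the maximum, and put $f_j(z)=P(J=j\mid\Gamma_j=z)$.

For fixed $j$, write $\Gamma_i=\rho_i\Gamma_j+V_i$, where $\rho_i\le1$ and $V$ is independent of $\Gamma_j$. Given $V$, each difference $\Gamma_j-\Gamma_i$ is nondecreasing in $\Gamma_j$. So $f_j$ is nondecreasing, and hence $f_j(z)\bar\Phi(z)\le P(J=j)$.

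The density at $x$ is $\sum_j\phi(z_j)f_j(z_j)$, where $z_j=x-a_j$. By (2), the terms with $z_j\le\sqrt{2\ell}$ total at most

$$
(1+\sqrt{2\ell})\sum_jP(J=j)=1+\sqrt{2\ell}.
$$

The other terms total at most $2d\,\phi(\sqrt{2\ell})\le1$. Finally, $2+\sqrt{2\ell}\le4\sqrt\ell$. ∎

**Lemma 3.** *Suppose that $\tilde x\in\mathbb R^n$ differs from $y\in[-B,B]^n$ in fewer than $k\le n/2$ entries. Then the $k$-winsorization $w$ of $\tilde x$ satisfies*

$$
\Big|\sum_iw_i^q-\sum_iy_i^q\Big|\le6kB^q,\qquad q=1,2 .
$$

*Proof.* Fewer than $k$ entries of $\tilde x$ lie outside $[-B,B]$. So both clipping points lie in $[-B,B]$, and hence so does every $w_i$. Winsorization changes fewer than $2k$ entries, so $w$ and $y$ differ in fewer than $3k$ entries. Each contributes at most $2B^q$. ∎

## 3. Proof of part (a)

It suffices to prove convergence along an arbitrary sequence of laws $P_n\in\mathcal P_n$. Constants $C$, and those implicit in $O(\cdot)$, depend only on the fixed parameters.

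Standardize the data:

$$
x_{ij}=(X_{ij}-\mu_j)/\sigma_j,\qquad \tilde x_{ij}=(\tilde X_{ij}-\mu_j)/\sigma_j .
$$

Then $E|x_{ij}|^m\le K:=(b_2/b_1)^m$. Put

$$
L=\log(dn),\qquad s=\eta n+L,\qquad
\gamma=\min(\lambda_1-1,\lambda_1'-1,\lambda_2,\lambda_2').
$$

Both $k$ and $k'$ lie between $\eta n+\gamma s$ and $Cs$. Define

$$
B=(Ke^{2/\gamma}n/s)^{1/m},\qquad \delta=B/\sqrt n .
$$

By (1), $L^{5m-2}=o(n^{m-2})$. Consequently

$$
s\delta\sqrt\ell=C\sqrt{n\ell}\,(s/n)^{1-1/m}
\le C\sqrt{n\ell}\,\eta^{1-1/m}+C\Big(\frac{L^{3m-2}}{n^{m-2}}\Big)^{1/(2m)}\to0,\tag{7}
$$

$$
\delta\ell^{5/2}\le C\Big(\frac{L^{5m-2}}{n^{m-2}}\Big)^{1/(2m)}\to0.\tag{8}
$$

From (7) we get $s/n\to0$, so $k,k'=o(n)$ and $B\to\infty$. Since $s\ge\ell$, (7) also gives $\delta\ell^{3/2}\to0$, and hence $\ell^2/n\to0$.

**Step 1. Truncate.** Let $y_{ij}=x_{ij}\mathbf 1\{|x_{ij}|\le B\}$. For $q=1,2$,

$$
|Ex_{ij}^q-Ey_{ij}^q|\le E|x_{ij}|^q\mathbf 1\{|x_{ij}|>B\}\le KB^{q-m}\le B^qs/n .\tag{9}
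$$

The count $N_j=\#\{i:|x_{ij}|>B\}$ is binomial, with success probability at most $KB^{-m}=e^{-2/\gamma}s/n$. Therefore

$$
P(N_j\ge\gamma s)\le e^{-2s}Ee^{2N_j/\gamma}\le e^{-2s}(1+s/n)^n\le e^{-s}\le\frac1{dn}.
$$

So with probability at least $1-1/n$, every column $(\tilde x_{ij})_i$ differs from $(y_{ij})_i$ in fewer than $\eta n+\gamma s\le\min(k,k')$ entries.

**Step 2. Approximate both estimators.** Let $(w_{ij})_i$ be either the $k$- or the $k'$-winsorization of $(\tilde x_{ij})_i$. On the event of Step 1, Lemma 3 and (9) give, uniformly in $j$,

$$
\frac1{\sqrt n}\sum_iw_{ij}=S_j+O(s\delta),\qquad
\frac1n\sum_iw_{ij}^2=1+V_j+O(s\delta^2),
$$

where

$$
S_j=\frac1{\sqrt n}\sum_i(y_{ij}-Ey_{ij}),\qquad
V_j=\frac1n\sum_i(y_{ij}^2-Ey_{ij}^2).
$$

The summands of $S$ are bounded by $2\delta$, and $\operatorname{Var}S_j\le1$. The summands of $V$ are bounded by $\delta^2$, and $\operatorname{Var}V_j\le Ey_{1j}^4/n\le\delta^2$. Thus (6) gives

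$$
\|S\|=O_P(\sqrt\ell),\qquad \|V\|=O_P(\delta\sqrt\ell).
$$

Winsorization commutes with standardization. Using (7) and its consequences, we obtain

$$
\max_j\big|\sqrt n\,\hat\mu_j/\sigma_j-\theta_j-S_j\big|=O_P(s\delta)=o_P(\ell^{-1/2}),\tag{10}
$$

$$
\max_j|\hat\sigma_j/\sigma_j-1|\le\max_j|\hat\sigma_j^2/\sigma_j^2-1|
=O_P\big(\delta\sqrt\ell+s\delta^2+\ell/n\big)=o_P(\ell^{-1}).\tag{11}
$$

The term $\ell/n$ accounts for the squared mean of the $w_{ij}$.

**Step 3. Move the studentization to the threshold.** Define

$$
T=\max_j\Big\{\frac{\sqrt n\,|\hat\mu_j|}{\sigma_j}-c\Big(\frac{\hat\sigma_j}{\sigma_j}-1\Big)\Big\}.
$$

By (11), all $\hat\sigma_j$ are positive with probability tending to one. On that event, $\|W\|>c$ if and only if $T>c$.

The union bound $\alpha\le2de^{-c^2/2}$ gives $c=O(\sqrt\ell)$. Hence (10) and (11) imply, whatever the size of $\theta$,

$$
T=\|S+\theta\|+o_P(\ell^{-1/2}).\tag{12}
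$$

**Step 4. Compare expected maxima.** Let $(G,\Gamma)$ be a centered Gaussian vector in $\mathbb R^{2d}$ with the covariance of $\big((x_{1j})_j,(y_{1j})_j\big)$. Then $G\sim N(0,R)$, and $\Gamma$ has the covariance of $S$. By (9),

$$
\operatorname{Var}(G_j-\Gamma_j)=\operatorname{Var}(x_{1j}-y_{1j})\le KB^{2-m}.
$$

Put $M=\|G+\theta\|$. Apply (5) with summand bound $2\delta$, $v=1$ and $t=\delta^{1/2}\ell^{1/4}$, which is eventually at most 1. Then replace $\Gamma$ by $G$, at a cost of at most $E\|G-\Gamma\|$. By (2),

$$
\sqrt\ell\,\sup_z\big|E(\|S+\theta\|\vee z)-E(M\vee z)\big|
\le12(\delta\ell^{5/2})^{1/2}+(2K\ell^2B^{2-m})^{1/2}\to0.\tag{13}
$$

The first term vanishes by (8). The second vanishes by (7), because

$$
K\ell^2B^{2-m}\le\ell^2s\delta^2\le(s\delta\sqrt\ell)^2 .
$$

**Step 5. Pass to probabilities.** Fix $\varepsilon>0$ and put $h=\varepsilon/\sqrt\ell$. The function

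$$
g_z(x)=\frac{(x\vee(z+h))-(x\vee z)}{h}
$$

is $1/h$-Lipschitz and satisfies $\mathbf 1\{x\le z\}\le g_z(x)\le\mathbf 1\{x\le z+h\}$. By (13), then (12) and bounded convergence,

$$
\sup_z|Eg_z(T)-Eg_z(M)|
\le E\min\Big\{1,\frac{\big|T-\|S+\theta\|\big|}{h}\Big\}+o(1)\to0 .
$$

Taking $z=c-h$ and $z=c$ gives

$$
P(M\le c-h)-o(1)\le P(T\le c)\le P(M\le c+h)+o(1).
$$

By Lemma 2, $|P(T\le c)-P(M\le c)|\le4\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, Step 3 gives (a). ∎

## 4. Proof of part (b)

By (a), it suffices to study $P(\|G\|>c)$. Šidák's inequality [16] states that, for every centered Gaussian vector,

$$
P(\|G\|\le c)\ge\prod_jP(|G_j|\le c).
$$

Here the product equals $1-\alpha$, and equality holds if $R=I_d$. This proves the size bound and case 1.

Case 2 is Berman's classical calculation [17]. The two-sided normal comparison lemma [18, §11.1] states that, if $|R_{ij}|<1$ for all $i\ne j$, then

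$$
\big|P(\|G\|\le c)-P(\|Z\|\le c)\big|
\le C\sum_{i<j}\frac{|R_{ij}|}{\sqrt{1-R_{ij}^2}}\;e^{-c^2/(1+|R_{ij}|)},\tag{14}
$$

with an absolute constant $C$.

From $(1-2\bar\Phi(c))^d=1-\alpha$ we get $2d\,\bar\Phi(c)\le-\log(1-\alpha)$. With (2) and $c=O(\sqrt\ell)$, this gives $e^{-c^2}\le C\ell/d^2$. Also $\bar r:=\sup_\nu r_\nu<1$, since $r_\nu\to0$. There are at most $d$ pairs at each distance $\nu$. Up to a constant that may depend on $\bar r$, the right side of (14) is therefore at most

$$
\ell\sum_{\nu<d}r_\nu\,d^{-(1-r_\nu)/(1+r_\nu)}.
$$

Define $\kappa>0$ by $2\kappa=(1-\bar r)/(1+\bar r)$. The terms with $\nu\le d^\kappa$ contribute at most $\ell d^{-\kappa}\to0$.

For the other terms, $\rho:=\sup_{\nu>d^\kappa}r_\nu$ is $o(1/\log d)$ by hypothesis. Since $(1-r)/(1+r)\ge1-2r$, they contribute at most $\ell\rho\,d^{2\rho}\to0$. Hence $P(\|G\|>c)\to\alpha$. This completes the proof of the theorem. ∎

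## 5. A larger range of dimensions

**Proposition.** *The theorem remains true if the second condition in (1) is weakened to*

$$
\log d=o\big(n^{(m-2)/(5m-6)}\big).
$$

For example, when $m=3$ the exponent improves from $1/13$ to $1/9$. We do not claim that it is optimal.

*Proof.* Since $5m-6>3m-2$, (7) still holds. Condition (8) was used only in (13), so it suffices to show that the left side of (13) tends to zero.

The new hypothesis says that $\ell^{2/(m-2)}=o(\sqrt n\,\ell^{-5/2})$. Let $B_0$ be the smaller of $B$ and the geometric mean of these two sequences. Recalling that (7) implies $\ell^2B^{2-m}\to0$, we have

$$
B_0\ell^{5/2}/\sqrt n\to0,\qquad \ell^2B_0^{2-m}\to0 .
$$

Define $S^0$ as $S$ was defined, but truncating at $B_0$. The bound in (13) holds with $(S^0,B_0,B_0/\sqrt n)$ in place of $(S,B,\delta)$, and it tends to zero by the last display.

The summands of $S-S^0$ are bounded by $2\delta$, and its coordinate variances are at most $KB_0^{2-m}$. By (6),

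$$
\sqrt\ell\,E\|S-S^0\|\le2\delta\ell^{3/2}+12(K\ell^2B_0^{2-m})^{1/2}\to0 .
$$

So the left side of (13) tends to zero for $S$ as well. ∎
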